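\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lmax}{\ell_{\max}}

\title{A Proof of Approximate Aggregation\\ in the Krusell--Smith Economy}
\author{Claude}
\date{Autonomous unpublished manuscript}

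\begin{document}
\maketitle

\begin{abstract}
Simulations of incomplete-market economies suggest that the mean of the wealth distribution is almost all that is needed to forecast aggregates. We prove this in the infinite-horizon Krusell--Smith economy with constant relative risk aversion and no borrowing. In every equilibrium, capital is at least as large as in the representative-agent economy at every date and history. If productivity shocks and shocks to permanent labor income have size $\eps$, the long-run mean distance between the two capital paths is $O(\eps^2)$, and this order is exact. Current income shocks may be large if they are transitory, and the bound is uniform in the initial wealth distribution and the length of a period. It holds in all equilibria when risk aversion is below an explicit threshold (about $3.8$ for the standard technology and discount factor), and for any risk aversion in equilibria that stay in a fixed neighborhood of the steady state.
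\end{abstract}

\section{Introduction}

Numerical evidence suggests that the distribution of wealth matters little for the dynamics of aggregate capital. \citet{KS1998} solved a growth model with aggregate shocks, uninsurable employment risk, and a borrowing constraint. They found that current capital and the aggregate shock predict future capital almost perfectly, and that aggregates behave much as they would with a representative agent. This finding, called \emph{approximate aggregation}, underlies a widely used solution method and serves as the benchmark in the debate on when inequality matters for macroeconomics.

Why should only the mean matter? The usual answer is that saving is nearly linear in wealth. \citet{MaToda2021} make the premise rigorous: with homothetic preferences and given return processes, consumption is asymptotically linear, and the limiting marginal propensity to consume (MPC) does not depend on income. \citet{MaToda2022} propose this property as the explanation of approximate aggregation. However, linearity for the very rich at given prices does not settle the question. The share of households near the borrowing constraint is endogenous, small errors can accumulate over an infinite horizon, and beliefs about prices feed back into saving. Indeed, with large and persistent income risk there are steady states far from the representative-agent one \citep{Walsh2026}.

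In this paper we prove approximate aggregation in general equilibrium. We first show, with no restriction on the size of shocks, that the aggregation error has a sign: at every history, households together consume no more than a representative agent with the same capital. We then bound the error. Let $\eps$ measure the productivity shocks and the shocks to \emph{permanent} labor income. After an initial transition, equilibrium capital and consumption differ from their representative-agent counterparts by $O(\eps^2)$ on average. Thus shocks enter at first order, while heterogeneity enters only at second order. The number $\eps$ is small when all shocks are small, but also when households suffer large income losses for spells that are short relative to their horizon. We do not assume that equilibrium is unique, recursive, or stationary, and sunspots are allowed.

The proofs rest on a comparison principle for plans that satisfy Euler inequalities. Applied to aggregates, it gives the sign of the error. Applied to households, it gives lower bounds on consumption whose slope is the asymptotic MPC of \citet{MaToda2021}, and these bounds force capital toward the steady state. The second-order estimate then comes from a Lyapunov function that is insensitive to the borrowing constraint, so we never need to know how many households are constrained.

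The closest earlier result is due to \citet{CKW2014}. With a finite horizon and given aggregate forecasts, they show that households can be sorted into $O(1/\epsilon)$ groups so that aggregate saving is determined by group wealth up to an error $\epsilon$. \citet{PrestonRoca2007} explain approximate aggregation through a second-order perturbation solution. \citet{Bewley1977} and \citet{LevineZame2002} show that patient agents can self-insure against transitory shocks, in a single-agent problem and in exchange economies, respectively. \citet{KublerSchmedders2001} stress that transitoriness is essential. \citet{KruegerLustig2010} and \citet{Werning2015} obtain exact representative-agent representations under special structures. \citet{Aiyagari1994} and \citet{Huggett1997} show that steady state capital exceeds its complete-market level when there are no aggregate shocks. To our knowledge, no earlier result bounds the aggregation error along infinite-horizon equilibrium paths of the Krusell--Smith economy with a borrowing constraint that may bind.

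Several of our tools have precedents. Aggregating Euler inequalities under power utility is familiar in asset pricing \citep{Luttmer1996}. The comparison principle is a sequential form of the monotonicity of time iteration \citep{Coleman1990,LiStachurski2014}, which \citet{Acikgoz2018} also uses to construct subsolutions. Multiplying capital by its shadow price to form a Lyapunov function goes back to turnpike theory \citep{CassShell1976}, and our key inequality is an analogue of the queueing bound of \citet{Kingman1962}.

Section~\ref{sec:main} describes the economy and states the main results. Section~\ref{sec:scope} gives examples and shows that the order of the error is exact. The proofs are in Appendices~\ref{app:comp} and \ref{app:main}.

\section{Approximate aggregation}\label{sec:main}

\subsection{The economy}

There is a continuum of infinitely-lived households, and dates are $t=0,1,\dotsc$. The discount factor is $\beta=1/(1+\rho)$ with $\rho>0$, the depreciation rate is $\delta\in(0,1]$, and the capital share is $\alpha\in(0,1)$. Put $d=\delta/\rho$. Output is $z(\rho+\delta)K^\alpha/\alpha$, where $z$ is productivity. The scale factor is a choice of units that makes $K=1$ the deterministic representative-agent steady state. Output plus undepreciated capital is
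\begin{equation*}
F(K,z)=K+\rho f(K,z),\qquad f(K,z)=\frac{1+d}{\alpha}zK^\alpha-dK.
\end{equation*}
We measure flows (consumption, wages, and interest) in units of $\rho$, so that they remain comparable with capital when the period is short. Factor prices are
\begin{equation*}
r(K,z)=f_K(K,z),\qquad R(K,z)=1+\rho r(K,z),\qquad w(K,z)=\bar wzK^\alpha,
\end{equation*}
where $\bar w=(1+d)(1-\alpha)/\alpha$. Note that $r(1,1)=1$ and $1-\beta R=\beta\rho(1-r)$. We write $r_t,R_t,w_t$ for the prices at $(K_t,z_t)$.

The aggregate state $Z_t$ and the state $S_t$ of a typical household take finitely many values at each date, and $Z_0$ is given. They need not be Markov, and $Z_t$ may include sunspots. Initial wealth $k_0\ge0$ has any distribution with mean $K_0\in(0,\infty)$. Let
\begin{equation*}
\cG_t=\sigma(Z_0,\dots,Z_t),\qquad \cF_t=\cG_t\vee\sigma(k_0,S_0,\dots,S_t),\qquad \E_t=\E[\,\cdot\mid\cF_t].
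\end{equation*}
Individual histories do not help to predict aggregate states: $\cF_t$ and $\cG_\infty$ are independent given $\cG_t$. As usual, cross-sectional averages are expectations conditional on the aggregate history. Productivity $z_t$ is $\cG_t$-measurable and stays in a compact subset of $(0,\infty)$. The labor endowment $\ell_t>0$ is $\cF_t$-measurable, with $\E[\ell_t\mid\cG_t]=1$.\footnote{Fluctuations in aggregate employment can be absorbed into $z_t$, in which case $\ell_t$ is the household's share of the wage bill, including any benefits financed by a labor tax.}

The utility function $U$ has $U'(c)=c^{-\gamma}$, where $\gamma>0$. A household chooses an adapted plan to maximize $\E_0\sum_t\beta^tU(c_t)$ subject to
\begin{equation}
k_{t+1}+\rho c_t=R_tk_t+\rho w_t\ell_t,\qquad c_t\ge0,\quad k_{t+1}\ge0.\label{eq:budget}
\end{equation}
An \emph{equilibrium} is a positive process $\{K_t\}$, together with plans that are optimal and have finite lifetime utility at the implied prices, such that $K_{t+1}=\E[k_{t+1}\mid\cG_t]$. Aggregate consumption $C_t=\E[c_t\mid\cG_t]$ then satisfies
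\begin{equation}
K_{t+1}+\rho C_t=F(K_t,z_t).\label{eq:resource}
\end{equation}
See \citet{Miao2006} and \citet{Cao2020} for existence with Markov shocks. Our results apply to any equilibrium, however it is obtained.

The benchmark is the representative agent, or \emph{planner}, who maximizes $\E\sum_t\beta^tU(C_t)$ subject to \eqref{eq:resource}. This strictly concave problem has a unique solution. We use it in two ways.
\begin{itemize}
\item $(C_t^*,K_t^*)$ is the planner's path from $K_0^*=K_0$ under the same aggregate shocks. It never uses later observations of the actual economy.
\item $(\hat C_t,\hat K_{t+1})$ is the planner's choice at date $t$ when \emph{restarted} from the actual capital stock $K_t$. If $\{Z_t\}$ is a time-homogeneous Markov chain and $z_t=z(Z_t)$, this choice is a fixed function of $(K_t,Z_t)$.
\end{itemize}
Thus $K_{t+1}-\hat K_{t+1}=\rho(\hat C_t-C_t)$ is the error of a one-step forecast that uses only mean wealth. The difference $K_t-K_t^*$ is the accumulated error, which \citet{DenHaan2010} advocates as the more demanding measure of accuracy.

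\subsection{Comparison with the representative agent}

Our first result requires no further assumptions.

\begin{thm}[Sign of the aggregation error]\label{thm:sign}
In every equilibrium, the following statements hold at every date and aggregate history.
\begin{enumerate}
\item $K_t\ge K_t^*$ and $C_t\le\hat C_t$.
\item Suppose $\gamma\le1$. Let $c_t^\circ$ be the date $t$ consumption of a household that has its equilibrium resources at $t$, but optimizes against the prices along the restarted planner's path. Then $c_t\ge c_t^\circ$, and hence
\begin{equation}
0\le\hat C_t-C_t\le\hat C_t-\E[c_t^\circ\mid\cG_t].\label{eq:sandwich}
\end{equation}
\end{enumerate}
\end{thm}

Part~(i) says that aggregate precautionary saving is nonnegative state by state. Part~(ii) bounds a general equilibrium quantity by a partial equilibrium one. The right side of \eqref{eq:sandwich} compares two consumers who face the same known prices: one with mean resources and no idiosyncratic risk, and one drawn from the actual population. With log utility, for example, price feedback can therefore only reduce the error caused by income risk and nonlinear consumption functions.

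\subsection{The size of the aggregation error}

We now introduce three assumptions. Fix numbers $0<\lmin\le1\le\lmax$ and $0<K_L<1<K_H$ with $f(K_H,1)>0$.

\begin{asmp}\label{as:bounds}
We have $\rho\le1$, $K_0\in[K_L,K_H]$, and $\ell_t\in[\lmin,\lmax]$ for all $t$.
\end{asmp}

The relevant measure of idiosyncratic risk is the annuity value of labor endowments in excess of their mean,
\begin{equation}
p_t=(1-\beta)\sum_{j=0}^\infty\beta^j\E_t[\ell_{t+j}-1].\label{eq:p}
\end{equation}

\begin{asmp}\label{as:eps}
For some $\eps>0$ and all $t$,
\begin{equation}
|z_t-1|\le\eps,\qquad |p_t|\le\eps,\qquad \Var_t(p_{t+1})\le(1-\beta)\eps^2.\label{eq:eps}
\end{equation}
The last two bounds also hold when $\cF_t$ is replaced by $\cF_t\vee\cG_\infty$ in \eqref{eq:p} and \eqref{eq:eps}.
\end{asmp}

The variance bound says that revisions of permanent income over the horizon $1/(1-\beta)$ add up to a variance of at most $\eps^2$. The last sentence says that idiosyncratic shocks wash out along every aggregate path. Neither requires $\ell_t$ to be close to $1$, and the persistence of $z_t$ is unrestricted.

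\begin{asmp}\label{as:gamma}
We have $\alpha\gamma\delta\le(1-\beta+\beta\delta)(1-\delta+\alpha\delta)$.
\end{asmp}

Assumption~\ref{as:gamma} always holds if $\gamma\le1$. At the values $(\alpha,\beta,\delta)=(0.36,0.99,0.025)$ of \citet{KS1998}, it holds for $\gamma\le3.79$. As the period shrinks, it becomes the familiar condition that $\gamma$ not exceed the reciprocal of the steady state saving rate, under which the saving rate in the Ramsey model does not increase with capital \citep[Chapter~2]{BarroSalaiMartin2004}.

The following theorem is our main result.

\begin{thm}[Approximate aggregation]\label{thm:main}
There exist constants $M,\eps_0,\eta>0$, depending only on $(\alpha,\gamma,d,\lmin,\lmax,K_L,K_H)$, with the following property. Suppose Assumptions~\ref{as:bounds} and \ref{as:eps} hold with $\eps\le\eps_0$. Take any equilibrium and any date $t\ge M\log(1/\eps)/\rho$.
\begin{enumerate}
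\item If Assumption~\ref{as:gamma} holds, then at every aggregate history
\begin{equation}
|K_t^*-1|\le M\eps,\qquad 0\le K_t-K_t^*\le M\eps\log(1/\eps).\label{eq:uniform}
\end{equation}
\item If Assumption~\ref{as:gamma} holds, then for every $T\ge1$
\begin{equation}
\frac1T\sum_{u=t}^{t+T-1}\E\Bigl[|K_u-K_u^*|+|C_u-C_u^*|+|C_u-\hat C_u|\Bigr]\le M\left(\eps^2+\frac1{\rho T}\right).\label{eq:main}
\end{equation}
\item For arbitrary $\gamma>0$, the bound \eqref{eq:main} holds if $K_u\le1+\eta$ at all dates $u\ge t$ and all histories.
\end{enumerate}
\end{thm}

The constants do not depend on the initial wealth distribution, on the law of the shocks, or on $\beta$ given $d=\delta/\rho$. The neighborhood in part~(iii) does not shrink with $\eps$.

The proof is in Appendix~\ref{app:main}. The following heuristic argument explains the order $\eps^2$. By Theorem~\ref{thm:sign} the errors $K_t-K_t^*$ cannot cancel, so their mean absolute value is their mean. This mean is comparable to the average shortfall $g$ of the interest rate below the rate of time preference. A household's wealth behaves roughly like a random walk that is reflected at zero, with drift proportional to $-g$ and variance proportional to $\eps^2$. Such a walk has mean of order $\eps^2/g$. But market clearing requires mean wealth to be about $1$. Hence $g$ is of order $\eps^2$.

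This argument treats deviations of prices from the steady state as small, which is the content of part~(i). To see why they are small, suppose capital reaches its highest level well above $1$. The interest rate is then low, so owners of capital want to run it down. Workers could offset this by saving against a fall in wages. Under Assumption~\ref{as:gamma}, however, Theorem~\ref{thm:sign} implies that wages cannot fall faster than workers want their consumption to fall. So capital must decline.

\subsection{Implications}

The bound \eqref{eq:main} compares each economy with a benchmark that involves neither the wealth distribution nor the income process. The triangle inequality therefore gives the following result.

\begin{cor}[Only the mean matters]\label{cor:mean}
Consider two economies that satisfy Assumptions~\ref{as:bounds}--\ref{as:gamma} with $\eps\le\eps_0$ and have the same preferences, technology, aggregate shocks, and mean initial wealth. Their wealth distributions and income processes may differ. Then any two equilibrium capital paths $\{K_t\}$ and $\{K_t'\}$ satisfy
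\begin{equation*}
\limsup_{T\to\infty}\frac1T\sum_{t<T}\E|K_t-K_t'|\le2M\eps^2.
\end{equation*}
\end{cor}

Multiplying \eqref{eq:uniform} and \eqref{eq:main} bounds the mean squared error.

\begin{cor}[Accuracy of forecasts]\label{cor:R2}
Under Assumptions~\ref{as:bounds}--\ref{as:gamma} with $\eps\le\eps_0$, every equilibrium satisfies
\begin{equation*}
\limsup_{T\to\infty}\frac1T\sum_{t<T}\E(K_t-K_t^*)^2\le M^2\eps^3\log(1/\eps).
\end{equation*}
\end{cor}

Consequently, along any family of economies in which the long-run variance of capital is of order $\eps^2$, the $R^2$ of the forecast $K_t^*$ tends to one as $\eps\to0$. This holds even though the forecast is never corrected using the realized capital stock.

\section{Scope and sharpness of the error bound}\label{sec:scope}

\subsection{Examples}

In both examples, let $\sigma_z$ be a bound on $|z_t-1|$.

\begin{exmp}[Large transitory shocks]\label{ex:KS}
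Let $\ell_t=\ell(Z_t,S_t)$. Suppose that, given the whole aggregate path and $k_0$, the state $S_t$ is a Markov chain whose transition matrices depend only on the aggregate path. Suppose also that any two rows of each matrix are within total variation distance $\chi<1$. The employment process of \citet{KS1998} has this form, and $\lmin>0$ in the version with unemployment benefits \citep{DJJ2010}.

Put $\Delta=\lmax-\lmin$. Under either filtration, $|\E_t\ell_{t+j}-1|\le\chi^j\Delta$, so $|p_t|\le(1-\beta)\Delta/(1-\beta\chi)$. Hence Assumption~\ref{as:eps} holds with
\begin{equation*}
\eps^2=\sigma_z^2+\frac{(1-\beta)\Delta^2}{(1-\beta\chi)^2}.
\end{equation*}
Hold $\chi$, $\Delta$, and $\delta/\rho$ fixed. Then the aggregation error is $O(\sigma_z^2+1-\beta)$ as $\sigma_z\to0$ and $\beta\to1$, although the income loss from unemployment does not shrink.
\end{exmp}

\begin{exmp}[Small persistent shocks]
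Fix $\beta$ and suppose $|\ell_t-1|\le\sigma_\ell$. Then $|p_t|\le\sigma_\ell$, so Assumption~\ref{as:eps} holds with $\eps^2=\sigma_z^2+\sigma_\ell^2/(1-\beta)$, whatever the dependence among the shocks. This is the setting of perturbation methods, but here the borrowing constraint may bind and the equilibrium need not be smooth in $\eps$.
\end{exmp}

\subsection{Sharpness}

The order $\eps^2$ in \eqref{eq:main} cannot be improved, either for small shocks or for short periods.

\begin{prop}\label{prop:sharp}
Suppose there is no aggregate uncertainty, $z_t\equiv1$, and $K_0=1$. Let the endowments $\ell_t$ be independent over time and of $k_0$, equal to $1\pm\sigma$ with equal probabilities, where $0<\sigma\le1/2$, and let $S_t=\ell_t$. Then Assumption~\ref{as:eps} holds with $\eps=\sigma\sqrt{1-\beta}$. If $\rho\le1$, Assumption~\ref{as:gamma} holds, and $\eps\le\eps_0$, then every equilibrium satisfies
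\begin{equation*}
\liminf_{T\to\infty}\frac1T\sum_{t<T}(K_t-K_t^*)\ge\frac{\eps^2}{M'},
\end{equation*}
where $M'$ depends only on $(\alpha,\gamma,d)$.
\end{prop}

\section{Concluding remarks}

We have shown that the representative agent describes the aggregates of the Krusell--Smith economy up to an error that has a known sign and is of second order in the risk to productivity and permanent income. The result also says where to look for larger effects of heterogeneity on average: in sizable permanent income risk, or in features that we have excluded, such as the idiosyncratic return risk behind the zero asymptotic MPCs of \citet{MaToda2021}.

Three limitations remain. We have not computed the constants, so the theorem gives the order of the error and does not certify the accuracy of a particular calibration. We require income to be bounded away from zero. Finally, when Assumption~\ref{as:gamma} fails, we have not determined whether equilibria must, or even can, stay in the neighborhood required by Theorem~\ref{thm:main}(iii).

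\appendix

\section{Comparing consumption plans}\label{app:comp}

We treat the household and the planner together. Let $F_u(k)$ be the resources at date $u$ from capital $k$. For a household, $F_u(k)=R_uk+\rho w_u\ell_u$. For the planner, $F_u(k)=F(k,z_u)$ and the filtration is $\{\cG_u\}$. In both cases $F_u$ is nonnegative, increasing, and concave.

Fix a date $t$ and a history. A \emph{plan} is an adapted sequence $(c_u,k_{u+1})_{u\ge t}$ with $c_u>0$ and $k_{u+1}\ge0$. Write $m_u=c_u^{-\gamma}$. A plan is a \emph{subsolution} if
\begin{equation*}
k_{u+1}+\rho c_u\le F_u(k_u)\quad(u>t),\qquad m_u\ge\beta\E_u\bigl[F_{u+1}'(k_{u+1})m_{u+1}\bigr]\quad(u\ge t).
\end{equation*}
It is a \emph{supersolution} if the first inequality is reversed, the second is reversed whenever $k_{u+1}>0$, and $\beta^u\E_t[m_uk_{u+1}]\to0$ as $u\to\infty$. Neither definition restricts resources at date $t$.

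\begin{lem}\label{lem:opt}
An optimal plan with finite lifetime utility is both a subsolution and a supersolution.
\end{lem}

\begin{proof}
Consumption, and the planner's capital, are positive because $U'(0)=F_K(0,z)=\infty$. Each history has finitely many successors. We may therefore change saving slightly at one history and adjust consumption at its successors. This gives the Euler inequality, with equality if $k_{u+1}>0$.

For the limit condition we follow \citet{Kamihigashi2002}. Multiply $k_{u+1}$ and all later capital holdings by $\theta<1$. Consumption at $u$ rises by $(1-\theta)k_{u+1}/\rho$. Since $F_v(\theta k)\ge\theta F_v(k)$, later consumption is at least $\theta$ times its original value. This deviation is not profitable, so dividing its gain by $1-\theta$ and letting $\theta\uparrow1$ yields
\begin{equation*}
m_uk_{u+1}\le\rho\sum_{j=1}^\infty\beta^j\E_uc_{u+j}^{1-\gamma}.
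\end{equation*}
Hence $\beta^u\E_t[m_uk_{u+1}]$ is bounded by the tail of a convergent series.
\end{proof}

\begin{lem}[Comparison principle]\label{lem:comp}
Let $(c,k)$ be a supersolution and $(\tilde c,\tilde k)$ a subsolution. If $k_{t+1}>\tilde k_{t+1}$, then $c_t\ge\tilde c_t$. Consequently:
\begin{enumerate}
\item if $k_{t+1}+\rho c_t\ge\tilde k_{t+1}+\rho\tilde c_t$, then $c_t\ge\tilde c_t$;
\item if $k_{t+1}+\rho c_t\le\tilde k_{t+1}+\rho\tilde c_t$, then $k_{t+1}\le\tilde k_{t+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D_u=(k_{u+1}-\tilde k_{u+1})^+(m_u-\tilde m_u)^+$. If $D_u>0$, then $k_{u+1}>\tilde k_{u+1}\ge0$. The two Euler inequalities and the concavity of $F_{u+1}$ give
\begin{equation*}
m_u-\tilde m_u\le\beta\E_u\bigl[F_{u+1}'(k_{u+1})(m_{u+1}-\tilde m_{u+1})^+\bigr].
\end{equation*}
On the event $m_{u+1}>\tilde m_{u+1}$ we have $c_{u+1}<\tilde c_{u+1}$, and therefore
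\begin{equation*}
F_{u+1}'(k_{u+1})(k_{u+1}-\tilde k_{u+1})\le F_{u+1}(k_{u+1})-F_{u+1}(\tilde k_{u+1})\le k_{u+2}-\tilde k_{u+2}.
\end{equation*}
Thus $D_u\le\beta\E_uD_{u+1}$, which is trivial if $D_u=0$. Iterating gives $D_t\le\beta^{u-t}\E_t[m_uk_{u+1}]\to0$. This proves the first claim, and (i) and (ii) follow by contradiction.
\end{proof}

\begin{lem}\label{lem:agg}
In any equilibrium, $(C_u,K_{u+1})$ is a subsolution of the planner's problem.
\end{lem}

\begin{proof}
The function $\Psi(x,y)=x^{1+\gamma}y^{-\gamma}$ is convex and homogeneous of degree one on $(0,\infty)^2$. The household's Euler inequality can be written as
\begin{equation}
\beta\E_u\bigl[R_{u+1}\Psi(c_u,c_{u+1})\bigr]\le c_u.\label{eq:Psi}
\end{equation}
Since $\E[c_u\mid\cG_{u+1}]=C_u$, Jensen's inequality gives $\E[\Psi(c_u,c_{u+1})\mid\cG_{u+1}]\ge\Psi(C_u,C_{u+1})$. Conditioning \eqref{eq:Psi} on $\cG_u$, we obtain
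\begin{equation*}
\beta\E\bigl[R(K_{u+1},z_{u+1})C_{u+1}^{-\gamma}\bigm|\cG_u\bigr]\le C_u^{-\gamma}.
\end{equation*}
The resource constraint is \eqref{eq:resource}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
(i) The planner's plan is a supersolution and the aggregate plan is a subsolution. By Lemma~\ref{lem:comp}(ii), $K_t^*\le K_t$ implies $K_{t+1}^*\le K_{t+1}$, so the first claim follows by induction. The same induction shows that the restarted planner's capital never exceeds equilibrium capital. In particular $\hat K_{t+1}\le K_{t+1}$, which is equivalent to $C_t\le\hat C_t$.

(ii) This is a version of the interest rate comparison of \citet{LehrerLight2018}. By the preceding paragraph, the restarted planner's prices satisfy $R_u^\circ\ge R_u$ and $w_u^\circ\le w_u$. Let $(c^\circ,k^\circ)$ be optimal at these prices, and put $\Theta_u=\prod_{v=t+1}^u(R_v/R_v^\circ)\le1$. The plan $(\Theta_uc_u^\circ,\Theta_uk_{u+1}^\circ)$ is affordable at equilibrium prices. Since $\gamma\le1$,
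\begin{align*}
\beta\E_u\bigl[R_{u+1}(\Theta_{u+1}c_{u+1}^\circ)^{-\gamma}\bigr]
&=\Theta_u^{-\gamma}\beta\E_u\bigl[(R_{u+1}/R_{u+1}^\circ)^{1-\gamma}R_{u+1}^\circ(c_{u+1}^\circ)^{-\gamma}\bigr]\\
&\le(\Theta_uc_u^\circ)^{-\gamma}.
\end{align*}
It is thus a subsolution at equilibrium prices, and Lemma~\ref{lem:comp}(i) gives $c_t\ge c_t^\circ$.
\end{proof}

\section{Proof of the error bounds}\label{app:main}

We prove Theorem~\ref{thm:main} in three steps:
\begin{enumerate}
\item the planner's capital approaches an $O(\eps)$ neighborhood of $1$, which bounds equilibrium capital from below;
\item under Assumption~\ref{as:gamma}, equilibrium capital is eventually at most $1+O(\eps\log(1/\eps))$;
\item for any $\gamma$, once capital stays near $1$, the average error is $O(\eps^2)$.
\end{enumerate}

Assumptions~\ref{as:bounds} and \ref{as:eps} are maintained throughout. The letter $M$ denotes a positive constant that depends only on the parameters listed in Theorem~\ref{thm:main} and may change from line to line. Constants with subscripts are fixed once chosen. We reduce $\eps_0$ finitely many times without comment.

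Let $\bar K>K_H$ solve $f(\bar K,2)=0$. By \eqref{eq:resource}, $K_t\le\bar K$ for all $t$. On any fixed compact set of $(K,z)\in(0,\infty)^2$,
\begin{equation}
\frac1M\le R\le M,\qquad \frac\rho M\le-\frac{\partial\log R}{\partial K}\le M\rho,\qquad 0\le\frac{\partial\log R}{\partial z}\le M\rho,\label{eq:R}
\end{equation}
where the lower bound on $R$ follows from $R=1-\delta+(\rho+\delta)zK^{\alpha-1}\ge\min\{1,zK^{\alpha-1}\}$. Also $\beta R(1,1)=1$, so $|\log R|\le M\rho$.

Define $h_t=\E_tp_{t+1}$ and $\xi_t=(1+\rho)(p_t-h_{t-1})$. Since $p_t=(1-\beta)(\ell_t-1)+\beta h_t$, we have
\begin{equation}
\rho(\ell_t-1)+h_t=(1+\rho)h_{t-1}+\xi_t.\label{eq:h}
\end{equation}
Assumption~\ref{as:eps} implies
\begin{equation}
|h_t|\le\eps,\qquad|\xi_t|\le4\eps,\qquad\E_{t-1}\xi_t=0,\qquad\E_{t-1}\xi_t^2\le2\rho\eps^2.\label{eq:xi}
\end{equation}
The same relations hold for the variables $h_t',\xi_t'$ defined with the filtration $\cF_t\vee\cG_\infty$.

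\subsection{The planner's path}

Given a deterministic sequence $\{x_j\}_{j\ge0}$ in $[K_L,\bar K]$, define
\begin{equation*}
c_j^\pm=f(x_j,1\pm\eps)-(x_{j+1}-x_j)/\rho.
\end{equation*}

\begin{lem}\label{lem:test}
\begin{enumerate}
\item Suppose $\inf_jc_j^+>0$ and $(c_{j+1}^+/c_j^+)^\gamma\le\beta R(x_{j+1},1-\eps)$ for all $j$. Then $K_t\ge x_0$ implies $K_{t+1}\ge x_1-M\rho\eps$. The same holds for $K^*$.
\item Suppose $c_j^->0$ and $(c_{j+1}^-/c_j^-)^\gamma\ge\beta R(x_{j+1},1+\eps)$ for all $j$. Then $K_t^*\le x_0$ implies $K_{t+1}^*\le x_1+M\rho\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), the plan that chooses $(c_j^+,x_{j+1})$ at date $t+j$ is a supersolution of the planner's problem. By Lemma~\ref{lem:comp}, either $K_{t+1}\ge x_1$ or $C_t\le c_0^+$. In the latter case,
\begin{equation*}
K_{t+1}\ge F(x_0,1-\eps)-\rho c_0^+\ge x_1-M\rho\eps.
\end{equation*}
In case (ii), the plan $(c_j^-,x_{j+1})$ is a subsolution and the argument is symmetric.
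\end{proof}

\begin{lem}\label{lem:planner}
There is a date $t_0\le M\log(1/\eps)/\rho$ such that $|K_t^*-1|\le M\eps$ and $K_t\ge1-M\eps$ for all $t\ge t_0$.
\end{lem}

\begin{proof}
Let $K^\pm=(1\pm\eps)^{1/(1-\alpha)}$, so that $\beta R(K^\pm,1\pm\eps)=1$. For $x_0\in[K_L,K^-]$ and $\lambda\in(0,1/2]$, put $x_j=K^--(1-\lambda\rho)^j(K^--x_0)$. The function $f(\cdot,1)$ is bounded away from zero on $[K_L,K_H]$. Hence for small $\lambda$,
\begin{equation*}
c_j^+=f(x_j,1+\eps)-\lambda(K^--x_j)\ge1/M,\qquad|\log(c_{j+1}^+/c_j^+)|\le M\lambda\rho(K^--x_j).
\end{equation*}
By \eqref{eq:R}, $\log\beta R(x_{j+1},1-\eps)\ge\rho(K^--x_j)/M$. So Lemma~\ref{lem:test}(i) applies if $\lambda$ is a sufficiently small constant. Taking $x_0=\min\{K_t^*,K^-\}$, we find that $K_t^*\ge K_L$ implies
\begin{equation*}
(K^--K_{t+1}^*)^+\le(1-\lambda\rho)(K^--K_t^*)^++M\rho\eps.
\end{equation*}
The path $x_j=K^++(1-\lambda\rho)^j(x_0-K^+)$ with $x_0\in[K^+,K_H]$ satisfies Lemma~\ref{lem:test}(ii) by the same estimates. Hence $K_t^*\le K_H$ implies
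\begin{equation*}
(K_{t+1}^*-K^+)^+\le(1-\lambda\rho)(K_t^*-K^+)^++M\rho\eps.
\end{equation*}
For small $\eps$ these inequalities keep $K_t^*$ in $[K_L,K_H]$, and they give $|K_t^*-1|\le M(\eps+\e^{-\lambda\rho t})$. The bound on $K_t$ follows from Theorem~\ref{thm:sign}.
\end{proof}

\subsection{Convergence to a neighborhood of the steady state}

In this subsection Assumption~\ref{as:gamma} holds, and $\zeta=\eps\log(1/\eps)$. We first limit the speed at which wages can fall.

\begin{lem}\label{lem:wage}
For $t\ge t_0$, we have $\alpha\gamma\log(K_{t+1}/K_t)\ge\log\beta R_{t+1}-M\rho\eps$. In particular, $|K_{t+1}-K_t|\le M\rho$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:planner}, we can choose $\underline z\in[1-M\eps,1-\eps]$ such that $K_t\ge\underline K:=\underline z^{1/(1-\alpha)}$ for all $t\ge t_0$. Put $n=\alpha\gamma$ and $D=1-\delta$. For $x\ge\underline K$, let $H(x)\in[\underline K,x]$ be the unique solution $x'$ of
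\begin{equation}
(x'/x)^n=\beta R(x',\underline z)=\beta D+(1-\beta D)\underline z(x')^{\alpha-1}.\label{eq:H}
\end{equation}
The function $H$ is increasing, so $g=H(x)/x\le1$ is decreasing in $x$.

We claim that $\iota(x)=(H(x)-Dx)/x^\alpha$ is nonincreasing. By \eqref{eq:H},
\begin{equation*}
\iota=(1-\beta D)\underline z\,\frac{g^{\alpha-1}(g-D)}{g^n-\beta D},\qquad g^n>\beta D.
\end{equation*}
The derivative of this expression in $g$ is nonnegative if and only if
\begin{equation*}
(\alpha g+(1-\alpha)D)(1-\beta Dg^{-n})\ge n(g-D).
\end{equation*}
This is clear if $g\le D$. If $D=0$, it says $\gamma\le1$, which is Assumption~\ref{as:gamma}. Otherwise, with $v=1/g$, it suffices to show
\begin{equation}
1-\beta Dv^n\ge\frac{n(1-Dv)}{\alpha+(1-\alpha)Dv}\qquad\text{for }v\in[1,1/D].\label{eq:v}
\end{equation}
The right side is convex and vanishes at $v=1/D$. At $v=1$, \eqref{eq:v} is Assumption~\ref{as:gamma}.

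If $n\ge1$, the left side is concave, so we need only check that $\beta D^{1-n}\le1$. Assumption~\ref{as:gamma} implies $n-1\le(1-\beta)D/\delta$. Since $\log(1/D)\le\delta/D$, we get $(n-1)\log(1/D)\le1-\beta\le\log(1/\beta)$, as required. If $n<1$, the left side is at least the affine function $1-\beta D(1+n(v-1))$. This function agrees with the left side at $v=1$ and equals $1-\beta(D+n\delta)>0$ at $v=1/D$. So \eqref{eq:v} holds in both cases, which proves the claim.

Now take $x_0=K_t$ and $x_{j+1}=H(x_j)$. Then
\begin{equation*}
\rho c_j^+/x_j^\alpha=(1+\eps)(\rho+\delta)/\alpha-\iota(x_j).
\end{equation*}
The right side is nonincreasing in $j$, and it is at least $\rho$ because $\iota(x_j)\le\iota(\underline K)\le\delta$. Hence
\begin{equation*}
(c_{j+1}^+/c_j^+)^\gamma\le(x_{j+1}/x_j)^n=\beta R(x_{j+1},\underline z)\le\beta R(x_{j+1},1-\eps).
\end{equation*}
Lemma~\ref{lem:test}(i) gives $K_{t+1}\ge H(K_t)-M\rho\eps$. The function $x'\mapsto n\log(x'/K_t)-\log\beta R(x',\underline z)$ is increasing, has derivative at most $M$, and vanishes at $H(K_t)$. Its value at $K_{t+1}$ is therefore at least $-M\rho\eps$. Replacing $\underline z$ by $z_{t+1}$ costs at most $M\rho\eps$ by \eqref{eq:R}. The last claim follows from the first, \eqref{eq:R}, and \eqref{eq:resource}.
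\end{proof}

For $Q\in[1,\bar K]$, define
\begin{equation*}
R_Q=R(Q,1),\qquad \mu=\min\{1,1/\gamma\},\qquad \Lambda_Q=1+\rho\kappa_Q=R_Q(\beta R_Q)^{-\mu}.
\end{equation*}
Then $|\kappa_Q|\le M$ and $\Lambda_Q\ge1/M$. For $\gamma\ge1$, the number $1-1/\Lambda_Q=1-(\beta R_Q^{1-\gamma})^{1/\gamma}$, when positive, is the asymptotic MPC of \citet{MaToda2021} at the return $R_Q$. We allow it to be negative.

\begin{lem}\label{lem:lower}
There is a constant $M_3\ge1$ with the following property. Suppose $t\ge t_0$ and $K_u\le Q$ at all dates $u\ge t$ and all histories. If $k_{t+1}\ge b:=M_3\zeta$, then
\begin{equation}
c_t\ge w_t+(\kappa_Q-M\eps)k_{t+1}-M\zeta.\label{eq:lower}
\end{equation}
\end{lem}

\begin{proof}
We construct a subsolution that is financed from two accounts. Put $\omega_u=(1-\eps)\bar wK_u^\alpha\le w_u$, and for $u\ge t$ let
\begin{equation*}
\Gamma_u=\prod_{v=t+1}^u\bigl(\beta(1+\rho\eps)R_v\bigr)^{1/\gamma},\qquad\tau=\rho(u-t).
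\end{equation*}
Since $1-M\eps\le K_v\le Q$, we have $\e^{-M\rho\eps}\beta R_Q\le\beta R_v\le\e^{M\rho\eps}$. Together with Lemma~\ref{lem:wage}, this gives
\begin{equation}
\Gamma_u\le\e^{M\eps\tau},\qquad\omega_u\ge\e^{-M\eps\tau}\omega_t\Gamma_u,\qquad R_v\frac{\Gamma_{v-1}}{\Gamma_v}\ge1+\rho\kappa,\label{eq:Gamma}
\end{equation}
for some number $\kappa$ with $\kappa_Q-M\eps\le\kappa\le\kappa_Q$.

\emph{Step 1: a buffer against income shocks.}
Choose $M_1\ge1$ such that $R_u\omega_{u-1}/\omega_u\ge a:=\e^{-M_1\rho}$. Let $\theta=M_2\zeta$, where $M_2$ is a large constant. Define
\begin{gather*}
B_t=\theta,\qquad B_u=\bigl(aB_{u-1}+\rho(\ell_u-1+\theta)\bigr)^+,\\
X_u=\e^{-(B_u+h_u)/\eps},\qquad\Phi_u=1+\e\,\lmin^{-\gamma}X_u.
\end{gather*}
The first account holds $\omega_uB_u$ at the end of date $u$ and receives all labor income. The consumption it can finance at $u>t$ is at least $\omega_u(aB_{u-1}+\rho\ell_u-B_u)/\rho$. This amount equals $(1-\theta)\omega_u$ if $B_u>0$. If $B_u=0$, it is at least $\lmin\omega_u$, and then $\Phi_u\ge\lmin^{-\gamma}$. In both cases the account finances at least
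\begin{equation}
(1-\theta)\omega_u\Phi_u^{-1/\gamma}.\label{eq:account1}
\end{equation}

We claim that
\begin{equation}
\Phi_t\le1+\eps,\qquad\E_{u-1}\Phi_u\le(1+\rho\eps)\Phi_{u-1}.\label{eq:Phi}
\end{equation}
The first inequality follows from $X_t\le\e\cdot\eps^{M_2}$. For the second, write $B=B_{u-1}$. By \eqref{eq:h} and \eqref{eq:xi},
\begin{equation*}
B_u+h_u\ge aB+h_{u-1}+\rho(\theta-\eps)+\xi_u,\qquad\E_{u-1}\e^{-\xi_u/\eps}\le\e^{M\rho}.
\end{equation*}
Since $\theta/\eps$ is large, it follows that
\begin{equation*}
\E_{u-1}X_u\le\exp\bigl(-(aB+h_{u-1}+\rho\theta/2)/\eps\bigr).
\end{equation*}
If $B\le\theta/(2M_1)$, then $(1-a)B\le\rho\theta/2$, so $\E_{u-1}X_u\le X_{u-1}$. If $B>\theta/(2M_1)$, then
\begin{equation*}
\E_{u-1}X_u-X_{u-1}\le\e\bigl(\e^{-aB/\eps}-\e^{-B/\eps}\bigr)\le\e M_1\rho\frac B\eps\e^{-aB/\eps}\le M\rho\,\eps^{aM_2/(4M_1)}.
\end{equation*}
Take $M_2=8M_1\e^{M_1}$. The right side is then at most $M\rho\eps^2$, and \eqref{eq:Phi} follows.

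\emph{Step 2: the plan.}
For $k^\circ\ge0$, define
\begin{equation*}
\tilde c_u=\bigl((1-\theta)\omega_t+\kappa^+k^\circ\bigr)\Gamma_u\Phi_u^{-1/\gamma}.
\end{equation*}
By \eqref{eq:Phi}, $\beta\E_u[R_{u+1}\tilde c_{u+1}^{-\gamma}]\le\tilde c_u^{-\gamma}$. The excess of $\tilde c_u$ over \eqref{eq:account1} is at most
\begin{equation}
(\omega_t\Gamma_u-\omega_u)^++\kappa^+k^\circ\Gamma_u.\label{eq:short}
\end{equation}
The second account pays $\rho$ times \eqref{eq:short} at each $u>t$. We bound the present value of these payments along an arbitrary history, discounting by
\begin{equation*}
\Pi_u=\prod_{v=t+1}^uR_v=\Gamma_u^\gamma\bigl(\beta(1+\rho\eps)\bigr)^{-(u-t)}.
\end{equation*}
By \eqref{eq:Gamma}, $\Gamma_u/\Pi_u\le(1+\rho\kappa)^{-(u-t)}$. So the second term of \eqref{eq:short} has present value at most $k^\circ$. The first term is at most $M\eps\tau\Gamma_u$. It vanishes unless $\Gamma_u>\omega_u/\omega_t\ge1/M$, in which case $\Gamma_u^{1-\gamma}\le M\e^{M\eps\tau}$. Since $\beta\le\e^{-\rho/2}$, its present value is at most
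\begin{equation*}
M\eps\sum_{u>t}\rho\tau\e^{M\eps\tau-\tau/2}\le M\eps.
\end{equation*}
Hence the second account stays nonnegative if it starts with $k^\circ+M\eps$.

\emph{Step 3: comparison.}
Let $\tilde k_{u+1}$ be the sum of the two balances. Then $(\tilde c,\tilde k)$ is a subsolution, and $\tilde k_{t+1}=\omega_t\theta+k^\circ+M\eps<k^\circ+M_3\zeta$ for a suitable $M_3$. If $k_{t+1}\ge b$, take $k^\circ=k_{t+1}-b$. Lemma~\ref{lem:comp} gives
\begin{equation*}
c_t\ge\tilde c_t\ge\bigl((1-\theta)\omega_t+\kappa^+(k_{t+1}-b)\bigr)(1+\eps)^{-1/\gamma},
\end{equation*}
which implies \eqref{eq:lower}.
\end{proof}

\begin{prop}\label{prop:global}
We have $K_t\le1+M\zeta$ at every date $t\ge M\log(1/\eps)/\rho$ and every history.
\end{prop}

\begin{proof}
Suppose $K_u\le Q\le\bar K$ at all dates $u\ge t_1\ge t_0$ and all histories, and let $x=Q-1$. We show that there are constants $\vartheta\in(0,1/2)$ and $M_4$ such that, if $x\ge M_4\zeta$, then
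\begin{equation}
K_u\le1+(1-\vartheta)x\qquad\text{for all }u\ge t_1+M/\rho.\label{eq:shrink}
\end{equation}
Starting from $Q=\bar K$ and applying \eqref{eq:shrink} at most $M\log(1/\eps)$ times then proves the proposition.

Let $\Lambda=1+\rho(\kappa_Q-M\eps)$, with the coefficient in \eqref{eq:lower}. Put $A_t=R_t/\Lambda$ and $v_t=\omega_t/\Lambda$. For $t>t_1$, we have $|A_t-1|\le M\rho$, and $|v_t-v_{t-1}|\le M\rho$ by Lemma~\ref{lem:wage}. By \eqref{eq:budget} and \eqref{eq:lower}, $k_{t+1}\ge b$ implies
\begin{equation*}
k_{t+1}\le A_tk_t+\rho v_t(\ell_t-1)+M\rho\zeta.
\end{equation*}
Define $s_t=k_{t+1}+v_th_t'$, so that $|s_t-k_{t+1}|\le b$. Using \eqref{eq:h} and \eqref{eq:xi} for $h'$, we conclude that
\begin{equation}
s_t\le\max\{2b,\ A_ts_{t-1}+v_t\xi_t'+M\rho\zeta\}.\label{eq:reflect}
\end{equation}

Let $\psi$ be the convex function that vanishes on $(-\infty,2b]$ and has derivative $\psi'(s)=\min\{(s-2b)^+/b,1\}$. Its derivative is $(1/b)$-Lipschitz, and $\psi(s)=s-5b/2$ for $s\ge3b$. Hence $|\psi(s_t)-k_{t+1}|\le4b$. Moreover, $\psi(A_ts)\le A_t\psi(s)+M\rho b$ for $s\ge-b$. Indeed, the difference $\psi(A_ts)-A_t\psi(s)$ equals $5b(A_t-1)/2$ if $s\ge Mb$, and otherwise it is at most $M|A_t-1|b$.

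The variables $A_t$ and $v_t$ are $\cG_\infty$-measurable. Applying $\psi$ to \eqref{eq:reflect} and using \eqref{eq:xi} for $\xi'$, we obtain
\begin{equation*}
\E[\psi(s_t)\mid\cF_{t-1}\vee\cG_\infty]\le\psi(A_ts_{t-1})+M\rho\eps^2/b+M\rho\zeta\le A_t\psi(s_{t-1})+M\rho\zeta.
\end{equation*}
Let $P_t=\E[\psi(s_t)\mid\cG_\infty]$. Then $|P_t-K_{t+1}|\le4b$, so $R_t\le R(P_{t-1},1)+M\rho\zeta$. Therefore
\begin{equation*}
P_t\le\cT(P_{t-1}),\qquad\cT(P):=\frac{PR(P,1)}{\Lambda_Q}+M\rho\zeta.
\end{equation*}
The map $\cT$ is increasing because $PR(P,1)=(1-\delta)P+(\rho+\delta)P^\alpha$. For $P\in[Q-2\vartheta x,Q+\vartheta x]$, \eqref{eq:R} gives
\begin{equation*}
\log\frac{R(P,1)}{\Lambda_Q}=\log\frac{R(P,1)}{R_Q}+\mu\log\beta R_Q\le M\vartheta\rho x-\frac{\rho x}M.
\end{equation*}
Choose $\vartheta$ small and then $M_4$ large. For $x\ge M_4\zeta$, we get $4b\le\vartheta x$, and $\cT(P)\le P-\rho x/M$ on this interval. Since $P_{t_1}\le Q+\vartheta x$ and $\cT$ is increasing, induction gives
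\begin{equation*}
P_t\le\max\{P_{t-1},Q-2\vartheta x\}-\rho x/M\qquad(t>t_1).
\end{equation*}
Thus $P_t\le Q-2\vartheta x$ for all $t\ge t_1+M/\rho$. Then $K_{t+1}\le P_t+4b\le Q-\vartheta x$, which is \eqref{eq:shrink}.
\end{proof}

\subsection{The second-order estimate}

We now drop Assumption~\ref{as:gamma}. Instead, suppose that for some $t_1\ge t_0$,
\begin{equation}
K_u\le1+\eta\quad\text{at all dates }u\ge t_1\text{ and all histories}.\label{eq:near}
\end{equation}
We take $\eta$ so small that, from date $t_1$ on, the prices in equilibrium and along the planner's path satisfy
\begin{equation*}
1/2\le r\le1+\gamma/5,\qquad w\ge\bar w/2,\qquad|1-\beta R|\le1/4.
\end{equation*}
We will reduce $\eta$ twice more, which does not increase any constant $M$. Put $e_t=K_t-K_t^*\ge0$.

\begin{lem}\label{lem:crude}
For $t\ge t_1$,
\begin{equation*}
c_t\ge(1+k_t)/M,\qquad1/M\le C_t^*\le M,\qquad C_t\le\hat C_t\le C_t^*+Me_{t+1}.
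\end{equation*}
\end{lem}

\begin{proof}
Let $y=\bar w\lmin/2$, a lower bound on labor income. For $u\ge t$, define
\begin{equation}
W_u=(1+\rho/4)^{u-t}(k_t+2y),\qquad\tilde k_u=W_u-2y,\qquad\tilde c_u=W_u/4.\label{eq:crudeplan}
\end{equation}
Then $\tilde k_{u+1}+\rho\tilde c_u=(1+\rho/2)\tilde k_u+\rho y$, so the plan is affordable from $k_t$. It is a subsolution because $\beta R\le1+\gamma\rho/5\le(1+\rho/4)^\gamma$. Lemma~\ref{lem:comp}(i) gives $c_t\ge(k_t+2y)/4$. The planner's plan is a supersolution for a household with $\ell\equiv1$ that faces the planner's prices, so the same argument gives $C_t^*\ge1/M$.

For the upper bounds, let $(\bar c,\bar k)$ be a supersolution of the planner's problem with $\bar k_{u+1}\in[1/2,2]$ and $\bar c_u\ge1/M$. For $x>0$, put $x_u=x\beta^{u-t}$. We claim that there is a constant $M_5\ge1$ such that
\begin{equation}
\bigl(\bar c_u(1+M_5x_u),\ \bar k_{u+1}+x_u\bigr)\label{eq:perturb}
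\end{equation}
is a supersolution whenever $x\le1/M_5$. By concavity, resources at $u>t$ rise by at most $R(\bar k_u,z_u)(1+\rho)x_u\le(1+M\rho)x_u$. Spending rises by $(1+\rho M_5\bar c_u)x_u$, which is larger if $M_5$ is large. The Euler inequality is preserved because, for large $M_5$,
\begin{equation*}
\gamma\log\frac{1+M_5x_u}{1+M_5x_{u+1}}\ge\frac{\gamma M_5\rho x_u}4\ge M\rho x_u\ge\log\frac{R(\bar k_{u+1},z_{u+1})}{R(\bar k_{u+1}+x_u,z_{u+1})}.
\end{equation*}
The limit condition is clear, so the claim holds.

First apply \eqref{eq:perturb} to the constant supersolution $(f(K^-,1+\eps),K^-)$, with $x=1/M_5$. Since $K^-+x>K_{t+1}^*$, Lemma~\ref{lem:comp} gives $C_t^*\le2f(K^-,1+\eps)\le M$. Next reduce $\eta$ so that $e_{t+1}<1/M_5$, and apply \eqref{eq:perturb} to the planner's plan with $x\in(e_{t+1},1/M_5]$. Since $K_{t+1}^*+x>K_{t+1}\ge\hat K_{t+1}$, comparison with the restarted planner gives $\hat C_t\le C_t^*(1+M_5x)$. Let $x\downarrow e_{t+1}$. Finally, $C_t\le\hat C_t$ by Theorem~\ref{thm:sign}.
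\end{proof}

Lemma~\ref{lem:crude} and Jensen's inequality give $|\E\log c_t|\le M$ for $t\ge t_1$. Define $N_{t+1}=m_{t+1}/m_t$ and $J(N)=N-1-\log N\ge0$. For $|x|\le1/2$, we have $\sup_{N>0}[(N-1)x-J(N)]=-x-\log(1-x)\le x^2$. Therefore
\begin{equation}
|N-1||x|\le J(N)+x^2\qquad(|x|\le1/2).\label{eq:fenchel}
\end{equation}
The next lemma says that marginal utility can be volatile only if the interest rate is low.

\begin{lem}\label{lem:J}
For $t\ge t_1$,
\begin{equation}
\frac12\E_tJ(N_{t+1})\le\E_t\left[(1-\beta R_{t+1})+2(1-\beta R_{t+1})^2+\gamma\log\frac{c_{t+1}}{c_t}\right].\label{eq:J}
\end{equation}
The same inequality holds for the planner at the planner's prices.
\end{lem}

\begin{proof}
Let $x=1-\beta R_{t+1}$ and $N=N_{t+1}$. The Euler inequality and \eqref{eq:fenchel} give
\begin{equation*}
\E_tN-1\le\E_t[Nx]=\E_t[x+(N-1)x]\le\E_t\bigl[x+\tfrac12J(N)+2x^2\bigr].
\end{equation*}
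Add $-\E_t\log N=\gamma\E_t\log(c_{t+1}/c_t)$ to both sides.
\end{proof}

The following estimate is the rigorous form of the random walk argument in Section~\ref{sec:main}. Put $\nu_t=|K_t-1|+\eps$, so that $|r_t-1|+|w_t-\bar w|\le M\nu_t$.

\begin{prop}\label{prop:kingman}
For $t\ge t_1$ and $T\ge1$,
\begin{equation}
\sum_{u=t+1}^{t+T}\E(1-r_u)\le M\sum_{u=t+1}^{t+T}\E\nu_u^2+\frac M\rho.\label{eq:kingman}
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the Lyapunov function.}
Define
\begin{equation*}
s_t=k_{t+1}+\bar w(h_t-\eps),\qquad y_t=s_t+\bar w.
\end{equation*}
Then $-2\bar w\eps\le s_t\le k_{t+1}$ and $|s_t|\le y_t$. Also $y_t$ lies between $(1+k_{t+1})/M$ and $M(1+k_{t+1})$. Let
\begin{equation*}
\phi(s)=s(s+\bar w)^\gamma,\qquad V(s)=\int_0^s\frac{\phi'(x)}{(x+\bar w)^\gamma}\,dx,\qquad L_t=\phi(s_t)m_t-V(s_t).
\end{equation*}
For $s\ge-6\bar w\eps$,
\begin{equation}
\tfrac12(s+\bar w)^\gamma\le\phi'(s)\le(1+\gamma)(s+\bar w)^\gamma,\qquad|\phi''(s)|\le M(s+\bar w)^{\gamma-1}.\label{eq:phi}
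\end{equation}
The budget constraint gives $k_{t+1}\le M(1+k_t)$. Hence by Lemma~\ref{lem:crude},
\begin{equation}
y_t^\gamma m_t\le M,\qquad q:=y_t^\gamma m_{t+1}\le M.\label{eq:q}
\end{equation}
It follows that $|L_t|\le My_t$ and $\E|L_t|\le M$.

\emph{Step 2: its increment.}
In this step and the next, $r,w,\ell,\nu,\xi,N$ are dated $t+1$. By \eqref{eq:budget} and \eqref{eq:h},
\begin{equation*}
s_{t+1}=s'+\rho(y_t-c_{t+1}+\pi),\qquad s'=s_t+\bar w\xi,
\end{equation*}
where $\pi=(r-1)k_{t+1}+(w-\bar w)\ell+\bar w\eps$ satisfies $|\pi|\le M\nu y_t$. Since $\phi$ is increasing and $(x+\bar w)^{-\gamma}$ is decreasing,
\begin{equation*}
V(s_{t+1})-V(s_t)\le y_t^{-\gamma}\bigl(\phi(s_{t+1})-\phi(s_t)\bigr),
\end{equation*}
whichever of $s_t,s_{t+1}$ is larger. Hence $L_{t+1}-L_t\ge I_1+I_2+I_3$, where
\begin{align*}
I_1&=\phi(s_t)(m_{t+1}-m_t),\\
I_2&=(q-1)y_t^{-\gamma}\bigl(\phi(s_{t+1})-\phi(s')\bigr),\\
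I_3&=(q-1)y_t^{-\gamma}\bigl(\phi(s')-\phi(s_t)\bigr).
\end{align*}

\emph{Step 3: the three terms.}
If the Euler inequality at $t$ is strict, then $k_{t+1}=0$ and so $\phi(s_t)\le0$. Thus $\phi(s_t)(m_t-\beta\E_t[R_{t+1}m_{t+1}])\le0$ in all cases. This is how the borrowing constraint drops out. We obtain
\begin{equation}
\E_tI_1\ge\beta\rho\E_t[s_tq(1-r)]\ge\beta\rho\E_t[s_t(1-r)]-M\rho y_t\E_t[\nu|q-1|].\label{eq:I1}
\end{equation}

Next consider $I_2$. By \eqref{eq:phi}, the average of $\phi'$ over an interval is within constant factors of $(s+\bar w)^\gamma$ evaluated at the right endpoint. We have $y_t/M\le s'+\bar w\le My_t$ and $s_{t+1}+\bar w\le My_t$. Hence $\phi(s_{t+1})-\phi(s')=\theta y_t^\gamma(s_{t+1}-s')$ for some random $\theta\in[1/M,M]$. Moreover $c_{t+1}=y_tq^{-1/\gamma}$, and $(q-1)(1-q^{-1/\gamma})\ge(q-1)^2/M$ because $q\le M$. Therefore
\begin{equation}
I_2=\theta\rho y_t(q-1)\left(1-q^{-1/\gamma}+\frac\pi{y_t}\right)\ge\rho y_t\left(\frac{(q-1)^2}M-M\nu|q-1|\right).\label{eq:I2}
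\end{equation}
Adding \eqref{eq:I1} and \eqref{eq:I2} and completing the square in $|q-1|$ gives
\begin{equation}
\E_t[I_1+I_2]\ge\beta\rho\E_t[s_t(1-r)]-M\rho y_t\E_t\nu^2.\label{eq:I12}
\end{equation}

For $I_3$, Taylor's theorem, \eqref{eq:phi}, and \eqref{eq:q} give
\begin{equation*}
I_3\ge\bar wy_t^{-\gamma}\phi'(s_t)(q-1)\xi-M\xi^2.
\end{equation*}
Since $\E_t\xi=0$, we have $\E_t[(q-1)\xi]=y_t^\gamma m_t\E_t[(N-1)\xi]$. Because $|\xi|\le4\eps$ is small, we can apply \eqref{eq:fenchel} with $x=8M\xi$ to get
\begin{equation}
\E_tI_3\ge-M\E_t\bigl[|N-1||\xi|\bigr]-M\rho\eps^2\ge-\tfrac18\E_tJ(N)-M\rho\eps^2.\label{eq:I3}
\end{equation}

\emph{Step 4: aggregation.}
Market clearing gives $|\E[s_t\mid\cG_{t+1}]-1|\le M\nu_{t+1}$. Therefore
\begin{equation*}
\E[s_t(1-r_{t+1})]\ge\E(1-r_{t+1})-M\E\nu_{t+1}^2,\qquad\E[y_t\nu_{t+1}^2]\le M\E\nu_{t+1}^2.
\end{equation*}
By Lemma~\ref{lem:J},
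\begin{equation*}
\tfrac18\E J(N_{t+1})\le\tfrac14\beta\rho\E(1-r_{t+1})+M\rho\E\nu_{t+1}^2+\tfrac\gamma4\E\log(c_{t+1}/c_t).
\end{equation*}
Put $\mathcal L_t=\E[L_t+\frac\gamma4\log c_t]$. Combining these bounds with \eqref{eq:I12} and \eqref{eq:I3}, we obtain
\begin{equation*}
\mathcal L_{t+1}-\mathcal L_t\ge\tfrac34\beta\rho\E(1-r_{t+1})-M\rho\E\nu_{t+1}^2.
\end{equation*}
Since $|\mathcal L_t|\le M$ and $\beta\ge1/2$, summing over dates gives \eqref{eq:kingman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove (iii), so assume \eqref{eq:near} with $t_1=t\ge t_0$. Let $r_u^*=r(K_u^*,z_u)$, so that $|1-r_u^*|\le M\eps$. Sum \eqref{eq:J} for the planner, using $J\ge0$ and $|\log C_u^*|\le M$. This gives
\begin{equation*}
\sum_{u=t+1}^{t+T}\E(r_u^*-1)\le M(T\eps^2+1/\rho).
\end{equation*}
Add this inequality to \eqref{eq:kingman}. We have $r_u^*-r_u\ge e_u/M$. Also $\nu_u\le e_u+M\eps$ and $e_u\le\eta+M\eps$, so $\nu_u^2\le M(\eta+\eps)e_u+M\eps^2$. Therefore
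\begin{equation*}
\sum_{u=t+1}^{t+T}\E e_u\le M(\eta+\eps)\sum_{u=t+1}^{t+T}\E e_u+M(T\eps^2+1/\rho).
\end{equation*}
Reduce $\eta$ and $\eps_0$ so that $M(\eta+\eps)\le1/2$. Since $e_t\le M/\rho$, we conclude that
\begin{equation}
\sum_{u=t}^{t+T}\E e_u\le M(T\eps^2+1/\rho).\label{eq:esum}
\end{equation}

For consumption, the resource constraints give
\begin{equation*}
C_u^*-C_u=f(K_u^*,z_u)-f(K_u,z_u)+(e_{u+1}-e_u)/\rho.
\end{equation*}
By \eqref{eq:esum}, $\sum_{u=t}^{t+T-1}\E(C_u^*-C_u)\le M(T\eps^2+1/\rho)$. Lemma~\ref{lem:crude} implies
\begin{equation*}
0\le\hat C_u-C_u\le(C_u^*-C_u)+Me_{u+1},\qquad|C_u-C_u^*|\le(C_u^*-C_u)+Me_{u+1}.
\end{equation*}
Summing these inequalities proves \eqref{eq:main}, and hence (iii).

Part (i) follows from Theorem~\ref{thm:sign}, Lemma~\ref{lem:planner}, and Proposition~\ref{prop:global}. For small $\eps_0$, Proposition~\ref{prop:global} also implies \eqref{eq:near}, so (ii) follows from (iii).
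\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Here $p_t=(1-\beta)(\ell_t-1)$, which verifies Assumption~\ref{as:eps}, and $K_t^*\equiv1$. We may take $\lmin=1/2$, $\lmax=3/2$, and values of $K_L,K_H$ that depend only on $(\alpha,d)$. By Proposition~\ref{prop:global}, \eqref{eq:near} holds for some $t_1$.

Fix $t>t_1$ and a history up to $t-1$. Let $c^h$ and $c^l$ be consumption at $t$ after the high and the low endowment. Prices are deterministic and future endowments are independent of $\ell_t$. So the continuation plan chosen after the low draw is also a subsolution after the high draw, where it leaves resources $2\rho\sigma w_t$ unused.

Add to it the plan \eqref{eq:crudeplan} with $y=0$ and initial capital $2\rho\sigma w_t/R_t$. The sum is affordable. It satisfies \eqref{eq:Psi} because $\Psi$ is subadditive. Lemma~\ref{lem:comp}(i) therefore gives $c^h\ge c^l+\rho\sigma/M$, and hence $\log(c^h/c^l)\ge\rho\sigma/(Mc^h)$. Moreover,
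\begin{equation*}
\E_{t-1}J(N_t)\ge\log\E_{t-1}N_t-\E_{t-1}\log N_t=\log\cosh\left(\frac\gamma2\log\frac{c^h}{c^l}\right).
\end{equation*}
By Lemma~\ref{lem:crude}, $\E c^h\le2C_t\le M$. Thus $c^h\le2M$ with probability at least $1/2$, and so $\E J(N_t)\ge\rho^2\sigma^2/M$.

Finally, $0\le1-\beta R_t\le M\rho e_t$. Averaging \eqref{eq:J} over dates and using $|\E\log c_t|\le M$, we obtain
\begin{equation*}
\liminf_{T\to\infty}\frac1T\sum_{t<T}e_t\ge\frac{\rho\sigma^2}M\ge\frac{\eps^2}M.\qedhere
\end{equation*}
\end{proof}

\end{document}
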